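\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\R{\mathbb R}\def\C{\mathbb C}
\def\cT{\mathcal T}\def\cR{\mathcal R}
\def\vp{\varphi}\def\ep{\varepsilon}\def\ii{\mathrm i}

\begin{document}

\title[Ulyanov inequalities for systems of symbols]{Hardy--Littlewood and Ulyanov inequalities for systems of symbols in $L_p$, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p<1$, the Ulyanov inequalities of Kolomoitsev and Tikhonov on $\T^d$ contain the factor $t^{d(1/p-1)}$. We measure smoothness by an arbitrary elliptic system of homogeneous symbols and show that this exponent can be lowered unless the system reduces to one symbol. We find the exact factor, logarithms included, for all symmetric systems in the plane and for all rotation invariant symmetric systems in any dimension. It depends on an algebraic degree of the system. The method also gives the exact factor for moduli of smoothness. The formula does not extend to all symmetric systems if $d\ge3$, and if $d\ge4$ it fails even for complex-elliptic differential operators.
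\end{abstract}

\maketitle

\section*{Basic notation}

Throughout, $d\ge2$, $0<p<1$, $p<q\le\infty$, and
$$
A=\frac1p-1,\qquad \theta=d\Big(\frac1p-\frac1q\Big),\qquad
q_1=\begin{cases}q,&q<\infty,\\1,&q=\infty.\end{cases}
$$
The quasi-norm of $L_r(\T^d)$, for scalar or vector functions, is $\|\cdot\|_r$. The space $\cT_n$ consists of the trigonometric polynomials with spectrum in $\{|\xi|_\infty\le n\}$, and $\cT_n'$ is the set of its nonzero elements with mean zero. We put $E_n(f)_r=\inf_{T\in\cT_n}\|f-T\|_r$ and
$$
\omega_\beta(f,t)_r=\sup_{|h|\le t}\|\Delta_h^\beta f\|_r,\qquad
\widetilde\omega_\beta(f,t)_r=\sum_{j=1}^d\ \sup_{-t\le h\le t}\|\Delta_{he_j}^\beta f\|_r,
$$
where $\Delta_h^\beta f(x)=\sum_{\nu\ge0}(-1)^\nu\binom\beta\nu f(x+(\beta-\nu)h)$.

A \emph{symbol of order} $\beta\in\R$ is a function in $C^\infty(\R^d\setminus\{0\})$ that is positively homogeneous of order $\beta$. The Fourier multiplier given by a function $\mu$ is $\mu(D)$; for symbols we set $\mu(0)=0$. Fix $v_0\in C^\infty(\R)$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. In any number of variables,
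$$
v(\xi)=\prod_j v_0(\xi_j),\qquad \chi(\xi)=v(\xi)-v(2\xi),\qquad V_n(x)=\sum_\xi v(\xi/n)e^{\ii(\xi,x)}.
$$
Constants in $\lesssim$ and $\asymp$ may depend on the exponents and the symbols, but not on functions or scales.

\section{Introduction}

\subsection{Ulyanov inequalities for moduli of smoothness}

Estimates of a modulus of smoothness in $L_q$ by one in $L_p$ go back to Ulyanov \cite{U}. For exponents between $1$ and $\infty$ they were sharpened by Kolyada \cite{K88}, Simonov and Tikhonov \cite{ST}, and Trebels \cite{Tr}; see also \cite{GOTT}. Ditzian and Tikhonov \cite{DT} treated moduli of equal orders for all positive exponents. The main theorem of Kolomoitsev and Tikhonov \cite[Theorem~1.1]{KT} allows different orders $\alpha$ and $\beta=\alpha+\gamma$:
\begin{equation}\label{KT}
\omega_\alpha(f,\delta)_q\lesssim\frac{\omega_\beta(f,\delta)_p}{\delta^\gamma}\,\sigma\Big(\frac1\delta\Big)
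+\Big(\int_0^\delta\Big(\frac{\omega_\beta(f,t)_p}{t^\theta}\Big)^{q_1}\frac{dt}t\Big)^{1/q_1}.
\end{equation}
For $p<1$ and $\gamma>0$ their factor is
\begin{equation}\label{KTs}
\sigma(t)\asymp t^{\theta-\gamma}+t^{dA},
\end{equation}
in most cases with an extra logarithm at $\gamma=d(1-1/q)$. The same factor appears on $\R^d$ in \cite{KT2}. Its sharpness is proved in \cite[Theorem~7.1]{KT} when smoothness is measured by one homogeneous symbol, such as $|\xi|^\beta$.

A modulus of smoothness in several variables controls many derivatives at once. This leads us to ask what replaces \eqref{KTs} for a general family of derivatives.

\subsection{Realizations generated by systems}

A \emph{system} $\vp$ is a finite tuple of symbols of one order $\beta$ that have no common zero in $\R^d\setminus\{0\}$. Since $K$-functionals degenerate for $p<1$ \cite{DHI}, we use their realizations
$$
\cR_\vp(f,\delta)_p=\inf_{T\in\cT_{[1/\delta]}}\big\{\|f-T\|_p+\delta^\beta\|\vp(D)T\|_p\big\}.
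$$
The system of all monomials of order $\beta\in\N$ gives $\omega_\beta(f,\delta)_p$ up to equivalence \cite[Theorem~4.2]{KT}.

We call $\vp$ \emph{symmetric} if $\vp(-\xi)\in\C\vp(\xi)$ for all $\xi\ne0$. Even systems, odd systems and polynomial systems are symmetric. The \emph{degree} of $\vp$ is the least $k$ such that
\begin{equation}\label{GP}
\vp=GP,
\end{equation}
where $G$ is a scalar symbol and $P$ is a polynomial system of order $k$. If there is no such factorization, the degree is $\infty$. Degree $0$ is the scalar case of \cite{KT}.

For a system $\mu$ of order $b$, put
$$
L_\mu(t)=\begin{cases}
0,&\mu\text{ is polynomial and }b>0;\\
\ln^{1/q}(t+1),&q<\infty,\ b=d(1/q-1),\ \mu\text{ is not polynomial};\\
\ln(t+1),&q=\infty,\ b=-d,\ \int_{\mathbb S^{d-1}}\mu\ne0;\\
1,&\text{otherwise}.
\end{cases}
$$
In the three theorems below, $\alpha,\gamma>0$, and $\psi$ and $\vp$ are systems of orders $\alpha$ and $\beta=\alpha+\gamma$. The corresponding Hardy--Littlewood--Nikol'skii constant is
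$$
\eta(n)=\sup_{T\in\cT_n'}\frac{\|\psi(D)T\|_q}{\|\vp(D)T\|_p}.
$$

\begin{theorem}\label{th1}
Let $\vp$ be a symmetric system of degree $k$, $1\le k\le\infty$. Suppose that one of the following holds:

{\rm(a)} $d=2$;

{\rm(b)} $k<\infty$, and the span of the components of $P$ in \eqref{GP} contains either $\xi_1^k,\dots,\xi_d^k$ or all homogeneous harmonic polynomials of order $k$.

\noindent Put
\begin{equation}\label{sigma}
\sigma(t)=\begin{cases}
t^{\theta-\gamma}+t^{A}+t^{dA-k}L_{\psi/G}(t),&k<\infty;\\
t^{\theta-\gamma}+t^{A},&k=\infty.
\end{cases}
\end{equation}

{\rm(A)} We have $\eta(n)\asymp\sigma(n)$.

{\rm(B)} For $f\in L_p(\T^d)$ and $\delta\in(0,1)$,
\begin{equation}\label{main}
\cR_\psi(f,\delta)_q\lesssim\frac{\cR_\vp(f,\delta)_p}{\delta^\gamma}\,\sigma\Big(\frac1\delta\Big)
+\Big(\int_0^\delta\Big(\frac{\cR_\vp(f,t)_p}{t^\theta}\Big)^{q_1}\frac{dt}t\Big)^{1/q_1}.
\end{equation}

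{\rm(C)} Let $\psi$ be polynomial or $\alpha>d(1/q-1)$. If $\sigma(t)t^{\gamma-\theta}$ is unbounded as $t\to\infty$, then for some nonconstant $f_0\in L_q(\T^d)$ the two sides of \eqref{main} are equivalent as $\delta\to0$.
\end{theorem}

If $\sigma(t)t^{\gamma-\theta}$ is bounded, the first term in \eqref{main} is comparable to $\delta^{-\theta}\cR_\vp(f,\delta)_p$, the expression under the integral at $t=\delta$.

For $d\ge3$, case (b) contains every symmetric system of positive degree whose span is rotation invariant. Indeed, on the sphere such a span is a sum of spaces of spherical harmonics, and by symmetry their orders have the same parity. The largest of them is $k$, and $G=|\xi|^{\beta-k}$.

Case (a) needs no algebraic structure. For example, let $\vartheta$ be the polar angle and let $\gamma$ be large. The symbol $|\xi|^\beta$ has $\sigma(t)\asymp t^{2A}$ by \cite{KT}. The pair $|\xi|^\beta(1,e^{\cos2\vartheta})$ has $\sigma(t)\asymp t^A$. The pair $|\xi|^\beta(1,\cos2\vartheta)$ has $\sigma(t)\asymp t^{\max(A,2A-2)}$, with a change of behaviour at $p=1/3$.

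The proof also gives the exact form of \eqref{KT} itself.

\begin{corollary}\label{cor}
Let $\alpha\in\N\cup((1/q-1)_+,\infty)$, $\gamma>0$, and $\beta=\alpha+\gamma\in\N\cup(A,\infty)$. Then \eqref{KT} holds, even with $\widetilde\omega_\beta$ in place of $\omega_\beta$, for
$$
\sigma(t)=\begin{cases}t^{\theta-\gamma}+t^{A},&\beta\in\N;\\ t^{\theta-\gamma}+1,&\beta\notin\N.\end{cases}
$$
If $\sigma(t)t^{\gamma-\theta}$ is unbounded, the two sides are equivalent as $\delta\to0$ for some nonconstant function.
\end{corollary}

Both results improve \eqref{KTs} by a power of $t$ whenever $\gamma>d(1-1/q)_+$.

\subsection{Arbitrary systems}

For any system $\vp$, let $k^*$ be the supremum of the degrees of its restrictions to two-dimensional subspaces spanned by integer vectors. Then $k^*=0$ only in the scalar case, and $k^*=\infty$ if $\vp$ is not symmetric. If \eqref{GP} holds and the components of $P$ have no common factor, then $k^*=k$, because their restrictions to a generic plane have none.

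\begin{theorem}\label{th2}
Let $\vp$ be any system, and let $\kappa>\kappa_0:=\max\{(d-1)A,\ dA-k^*\}$. Then $\eta(n)\lesssim n^{\theta-\gamma}+n^\kappa$, and \eqref{main} holds with $\sigma(t)=t^{\theta-\gamma}+t^\kappa$.

Conversely, $\eta(n)\gtrsim n^{\theta-\gamma}+n^{\kappa_0}$ in each of the following cases:

{\rm(i)} $q\ge1$ and \eqref{GP} holds with $1\le k=k^*\le A$;

{\rm(ii)} $k^*\ge A$ and $\vp$ has degree $0$ on a hyperplane spanned by integer vectors.
\end{theorem}

One might expect \eqref{sigma} to hold for every symmetric system that has positive degree on all planes. This is false.

\begin{theorem}\label{th3}
Let $q\ge1$. In each of the following cases there is an even system $\vp$, of positive degree on every two-dimensional subspace, such that $\eta(n)\gtrsim n^{\lambda A}$ for all $\psi$.

{\rm(i)} $d\ge4$ and $\lambda<[d/2]$. Here $\vp$ can be taken polynomial, of arbitrarily large order, and without common zeros in $\C^d\setminus\{0\}$.

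{\rm(ii)} $d\ge3$ and $\lambda<d/2$. Here $\vp$ has infinite degree and any prescribed order.
\end{theorem}

We do not determine the exact factor for general systems in dimension $d\ge3$, or for general nonsymmetric systems in the plane.

\subsection{Main tools and organization}

At $p=1$ the distinction between one operator and a system is well known. It is the subject of Van Schaftingen's theory of canceling operators \cite{VS} and of Stolyarov's theorem \cite{St}. Combinations of derivatives that are divisible by a linear form underlie the slicing theory of Arroyo-Rabasa \cite{AR}; see \cite{AR2} for complex-elliptic operators. We iterate this division, as in multipoint Pad\'e approximation, and apply it to nonlocal symbols in $L_p$, $p<1$.

Lemma~\ref{lemM} is in the spirit of Kolyada's mixed norm approach to embeddings of $W_1^k$ \cite{K93}. The link between asymmetry and Hardy spaces is familiar from Uchiyama's work \cite{Uc}. Theorem~\ref{th3} uses a variant of the classical Riesz products. The passage from $\eta$ to \eqref{main} follows \cite{KT}.

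Section~2 contains auxiliary results, Section~3 the algebra, and Section~4 the key estimate. In Section~5 we study $\eta(n)$. The Ulyanov inequalities are proved in Sections~6 and~7.

\section{Auxiliary results}

\subsection{Polynomial inequalities and Fourier multipliers}

Let $0<r\le1$ and $U\in\cT_m$. We use freely the inequalities of Bernstein and Nikol'skii and the maximal inequality (see \cite[Ch.~3]{SchT}):
$$
\|\partial_jU\|_r\lesssim m\|U\|_r,\qquad \|U\|_t\lesssim m^{d(1/r-1/t)}\|U\|_r\quad(t\ge r),
$$
$$
\Big\|\sup_{|y|\le C/m}|U(\cdot+y)|\Big\|_r\lesssim\|U\|_r.
$$
For a fixed $e\in\Z^d$ put $I_{he}U(x)=\int_0^hU(x+te)\,dt$, so that $\Delta_{he}=I_{he}\partial_e$. Splitting $[0,h]$ into intervals of length at most $1/m$ gives
\begin{equation}\label{I}
\begin{split}
\|I_{he}U\|_r&\lesssim h(1+mh)^{1/r-1}\|U\|_r,\\
\|\Delta_{he}U\|_r&\lesssim\min(1,mh)\|U\|_r.
\end{split}
\end{equation}

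The next two estimates follow from Nikol'skii's inequality applied under the convolution integral; see \cite[Theorem~2.1 and the proofs of Theorem~3.1 and Lemma~5.1]{KT}. If $\mu$ is a symbol and $r\le q$, then
\begin{equation}\label{conv}
\|\mu(D)U\|_q\lesssim m^{d(1/r-1)}\|\mu(D)V_m\|_q\|U\|_r.
\end{equation}
If $\mu\in C_c^\infty(\R^\ell)$, $n_j\ge1$, and $U$ has degree at most $m_j$ in $x_j$, then
\begin{equation}\label{mult}
\|\mu(D_1/n_1,\dots,D_\ell/n_\ell)U\|_r\le C_\mu\prod_{j=1}^\ell(1+m_j/n_j)^{1/r-1}\|U\|_r.
\end{equation}
For $\mu$ supported in a fixed ball, $C_\mu\lesssim\|\mu\|_{C^J}$ with $J=J(r,\ell)$. In particular, a symbol of order $b$ has norm $O(m^b)$ on polynomials with spectrum in an annulus $|\xi|\asymp m$. Summation over annuli gives
\begin{equation}\label{bern}
\|\psi(D)U\|_q\lesssim m^\alpha\|U\|_q
\end{equation}
for $\alpha>d(1/q-1)_+$. For polynomial $\psi$ this is Bernstein's inequality.

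By the multiplier theorem in $H_p$ \cite[\S7.3]{TB}, a polynomial $g$ on $\T$ with spectrum in $[0,\infty)$ or in $(-\infty,0]$ satisfies
\begin{equation}\label{Hp}
\sup_{m\ge1}\|\mu(D/m)g\|_p\le C_\mu\|g\|_p,\qquad \mu\in C_c^\infty(\R).
\end{equation}

We need Jackson's inequality \cite{SO} in the form
\begin{equation}\label{jack}
E_{m-1}(f)_r\lesssim\omega_{dM}(f,1/m)_r\lesssim\widetilde\omega_M(f,1/m)_r,\qquad m,M\in\N.
\end{equation}
For the second estimate, write $\Delta_h$ as a sum of translates of the $\Delta_{h_je_j}$ and expand its $dM$-th power. The case $m=1$ of the first follows from the case $m=2$, since $\cT_1$ is finite-dimensional.

Finally, by \cite[Lemma~4.2]{DT}, a best $L_p$-approximant $T^*\in\cT_{2^N}$ of $f$ satisfies $\|f-T^*\|_q^{q_1}\lesssim\sum_{i\ge N}(2^{i\theta}E_{2^i}(f)_p)^{q_1}$. Together with Nikol'skii's inequality for $T-T^*$, this gives, for every $T\in\cT_{[1/\delta]}$,
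\begin{equation}\label{ul}
\|f-T\|_q\lesssim\frac{\|f-T\|_p}{\delta^{\theta}}+\Big(\int_0^\delta\Big(\frac{E_{[1/t]}(f)_p}{t^\theta}\Big)^{q_1}\frac{dt}t\Big)^{1/q_1}.
\end{equation}

Changes of variables from $GL_d(\Z)$ preserve the norms and change degrees of polynomials by bounded factors. They take any subspace spanned by integer vectors to a coordinate subspace.

\subsection{Two lemmas on dyadic sums}

In both lemmas $g=\sum_{i\ge0}g_i$ is a finite sum with $g_i\in\cT_{2^{i+1}}$.

\begin{lemma}\label{lemT}
Let $0<r\le1$ and $0\le\lambda<\lambda'$. Let $\Lambda$ be a linear operator such that $\|\Lambda U\|_r\lesssim2^{(i-l)\lambda}\|U\|_r$ for $U\in\cT_{2^{i+1}}$ and $i\ge l$. Then for every $\ep>0$,
$$
\|\Lambda g\|_r\le C_\ep\|g\|_r+\ep\Big(\sum_{i\ge l}(2^{(i-l)\lambda'}\|g_i\|_r)^r\Big)^{1/r}.
$$
\end{lemma}

\begin{proof}
Apply the hypothesis to $g-\sum_{i>l+J}g_i$ and to each $g_i$ with $i>l+J$. This gives
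$$
\|\Lambda g\|_r^r\lesssim2^{J\lambda r}\|g\|_r^r+\sum_{i>l+J}(2^{(i-l)\lambda}\|g_i\|_r)^r.
$$
Now take $J$ large.
\end{proof}

For a primitive vector $e\in\Z^d$, we parametrize the closed lines $\Gamma_z$ of direction $e$ by $z\in\T^{d-1}$, using coordinates in which $e=e_1$.

\begin{lemma}\label{lemM}
Let $p<r<1$, $\tau=1/p-1/r<1/r$, $\lambda=(d-1)\tau$, and $\lambda<\rho<M$ with $M\in\N$. Put
$$
y_l(z)=\sup_{0<h\le2^{-l}}\|\Delta_{he}^Mg\|_{L_r(\Gamma_z)},\qquad B^r=\sum_i(2^{i\rho}\|g_i\|_r)^r.
$$
If $y_l(z)\le2^{-l(\rho+\lambda)}H(z)$ for $0\le l\le N$, then
$$
\Big(\sum_{l=0}^N\big(2^{l\rho}\sup_{0<h\le2^{-l}}\|\Delta_{he}^Mg\|_r\big)^r\Big)^{1/r}\lesssim(\|H\|_pB)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $1/t=1/r-\tau$ and $a_i(z)=\|g_i\|_{L_r(\Gamma_z)}$. Nikol'skii's inequality in $z$ gives $\|a_i\|_\infty\lesssim2^{i(d-1)/r}\|g_i\|_r$. Since $\|a_i\|_r=\|g_i\|_r$, we get $\|a_i\|_t\lesssim2^{i\lambda}\|g_i\|_r$. By \eqref{I} on each line and Minkowski's inequality in $L_{t/r}$,
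$$
\|y_l\|_t^r\lesssim\sum_i\big(\min(1,2^{i-l})^M2^{i\lambda}\|g_i\|_r\big)^r.
$$
As $0<\rho-\lambda<M$, the function $Y=\max_{l\le N}2^{l(\rho-\lambda)}y_l$ satisfies
$$
\|Y\|_t^r\le\sum_l(2^{l(\rho-\lambda)}\|y_l\|_t)^r\lesssim B^r.
$$
At every point $z$,
$$
\sum_{l=0}^N(2^{l\rho}y_l)^r\le\sum_{l\in\Z}\min(2^{-l\lambda}H,2^{l\lambda}Y)^r\lesssim(HY)^{r/2}.
$$
Integrate in $z$ and use H\"older's inequality with $2/r=1/p+1/t$.
\end{proof}

\subsection{Norms of kernels}

Let $\mu$ be a system of order $b$. Put $y=b+d(1-1/q)$ and $K(x)=\int_{\R^d}\mu(\xi)\chi(\xi)e^{\ii(\xi,x)}d\xi$. By Poisson summation,
\begin{equation}\label{K}
K_l(x):=\sum_\xi\mu(\xi)\chi(2^{-l}\xi)e^{\ii(\xi,x)}=2^{l(b+d)}\sum_{\nu\in\Z^d}K(2^l(x+2\pi\nu)).
\end{equation}
Since $K$ is a nonzero Schwartz function, $\|K_l\|_q\asymp2^{ly}$. This holds for every exponent in $(0,\infty]$ and in any number of variables. For $n=2^N$ we have $\mu(D)V_n=\sum_{l=0}^NK_l$.

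\begin{lemma}\label{lemK}
For $n=2^N$, we have $\|\mu(D)V_n\|_q\lesssim n^y+L_\mu(n)$. If $y\le0$, then also $\|\mu(D)V_n\|_q\gtrsim L_\mu(n)$.
\end{lemma}

\begin{proof}
If $\mu$ is polynomial and $b>0$, Poisson summation for $\mu v\in C_c^\infty$ gives the bound $n^y$. We now exclude this case. For $y\ne0$ the upper bound follows by summing \eqref{K}.

Let $y<0$. Then $\sum K_l$ converges in $L_q$, and locally uniformly off the origin. If its sum were zero almost everywhere, the distribution $\sum_{\xi\ne0}\mu(\xi)e^{\ii(\xi,x)}$ would be supported at the origin. Its coefficients would then be the values of a polynomial vanishing at $0$. By homogeneity, $\mu$ would be polynomial with $b>0$. Hence the norms tend to a positive limit.

Let $y=0$ and $q<\infty$. If $\mu$ is constant, then $q=1$ and $\|V_n-1\|_1\asymp1$. Otherwise $\mu$ is not polynomial. Off the origin, its inverse Fourier transform is a multiple of $\mathcal K(x)=\sum_{l\in\Z}2^{ld/q}K(2^lx)$. Thus $\mathcal K$ is nonzero and homogeneous of order $-d/q$. By \eqref{K}, $\mu(D)V_n=O(n^{d/q})$, and for $x\in[-\pi,\pi]^d$ with $|x|\ge1/n$,
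$$
\mu(D)V_n(x)=\mathcal K(x)+O(1+n^{-1}|x|^{-d/q-1}).
$$
So the norm has order $\ln^{1/q}(n+1)$.

Let $y=0$ and $q=\infty$. Then $\mu(D)V_n(x)=\sum_{l=0}^NK(2^lx)+O(1)$ on $[-\pi,\pi]^d$, and $K(0)=\ln2\int_{\mathbb S^{d-1}}\mu$. If $K(0)\ne0$, the norm has order $N+1$. Otherwise $|K(x)|\lesssim\min(|x|,|x|^{-1})$ and the norm is bounded. One Fourier coefficient bounds it from below.
\end{proof}

\section{Reducible systems}

Fix $\zeta\in\R^d\setminus\{0\}$. Let $W_0(\zeta)$ be the span of the components of $\vp$. Let $W_{\nu+1}(\zeta)$ be the span of all symbols $w$ such that
$$
(e,\xi)\,w(\xi)\in W_\nu(\zeta)\quad\text{for some primitive }e\in\Z^d\text{ with }(e,\zeta)\ne0.
$$
For $k\in\N$, we call $\vp$ \emph{$k$-reducible} if for every $\zeta$ there is $w\in W_k(\zeta)$ with $w(\zeta)\ne0$. If $\vp$ is polynomial, then all the $W_\nu(\zeta)$ consist of polynomials, because a polynomial that vanishes on $e^\perp$ is divisible by $(e,\xi)$.

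\begin{lemma}\label{lemA}
{\rm(i)} A symmetric system on $\R^2$ of degree at least $k$ is $k$-reducible.

{\rm(ii)} For $d\ge3$, the system $P$ in Theorem~{\rm\ref{th1}(b)} is $k$-reducible.
\end{lemma}

\begin{proof}
(i) Call a pair $\mathbf w=(w_1,w_2)$ \emph{$j$-free} if there is no nontrivial identity $Q_1w_1+Q_2w_2=0$ with forms $Q_1,Q_2$ of a common order less than $j$.

We first find a $k$-free pair in $W_0(\zeta)$ that does not vanish at $\zeta$. Assume $\vp_1(\zeta)\ne0$. If the degree is finite, the components of $P$ in a minimal factorization \eqref{GP} have no common factor. Some linear combination $Q$ of them is then coprime to $P_1$, and we take $(GP_1,GQ)$.

If the degree is infinite, one of the pairs $(\vp_1,\vp_j)$ is $k$-free. Otherwise all the ratios $\vp_j/\vp_1$ could be cleared of denominators, and $\vp$ would be pointwise proportional to a tuple $P$ of binary forms without a common factor. Such forms have no common zero, so \eqref{GP} would hold.

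Now let $\mathbf w$ be a $j$-free pair in $W_\nu(\zeta)$ with $j\ge1$ and $\mathbf w(\zeta)\ne0$. Write $\vp(-\xi)=c(\xi)\vp(\xi)$. Then $\mathbf w(-\xi)=(-1)^\nu c(\xi)\mathbf w(\xi)$. Since $w_1$ and $w_2$ are linearly independent, there are primitive $z_1,z_2\in\Z^2$, not parallel to $\zeta$, such that
$$
\det(\mathbf w(z_1),\mathbf w(\zeta))\ne0,\qquad \det(\mathbf w(z_2),\mathbf w(z_1))\ne0.
$$
Put
$$
\widetilde w_i(\xi)=\frac{\det(\mathbf w(z_i),\mathbf w(\xi))}{\det(z_i,\xi)},\qquad i=1,2.
$$
The numerator vanishes on both rays of the line $\R z_i$. Hence $\widetilde w_i$ is a symbol and lies in $W_{\nu+1}(\zeta)$. Also $\widetilde w_1(\zeta)\ne0$. The two numerators form a basis of the span of $w_1,w_2$, so the new pair is $(j-1)$-free. After $k$ steps we obtain the claim.

(ii) If the span contains the powers $\xi_j^k$, choose $j$ with $\zeta_j\ne0$ and divide $k$ times by $\xi_j$.

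In the other case, suppose that $W_\nu(\zeta)$ contains the harmonic forms of order $j\ge1$. Let $e\in\Z^d$ be primitive with $(e,\zeta)\ne0$, let $a,b$ be orthonormal vectors in $e^\perp$, and let $z=a+\ii b$. Then $(e,\xi)(z,\xi)^{j-1}$ is harmonic, so $(z,\xi)^{j-1}\in W_{\nu+1}(\zeta)$. The pairs $a,b$ obtained in this way are dense among all orthonormal pairs. Therefore these powers span the harmonic forms of order $j-1$, and induction applies.
\end{proof}

\section{Polynomial inequalities for reducible systems}

Let $\vp$ be a $k$-reducible system of order $\beta$. Let $0<r<1$, $a=1/r-1$, and $s>a-1$. We decompose a trigonometric polynomial as $u=\mathrm{const}+\sum_{i\ge0}u_i$ in one of two settings.

\smallskip
(I) We have $s+k>da$, and $u_i=\chi(2^{-i}D)u$.

(II) The system $\vp$ is polynomial, $\beta=k$, and $u_i=S_{i+1}-S_i$, where $S_i\in\cT_{2^i-1}$ is a best approximant of $u$ in $L_r$.
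\smallskip

In both settings $u_i\in\cT_{2^{i+1}}$, and if $u\in\cT_{2^N}$ then $u_i=0$ for $i>N$. Put
$$
b_i=2^{i\beta}\|u_i\|_r,\qquad c_l=\Big(\sum_{i\ge l}(2^{(i-l)s}b_i)^r\Big)^{1/r}.
$$
By \eqref{mult} in (I) and by Bernstein's inequality in (II),
\begin{equation}\label{wu}
\|w(D)u_i\|_r\lesssim2^{-i\nu}b_i,\qquad w\in W_\nu(\zeta).
\end{equation}
In (II) a constant $w$ is understood here to act by multiplication. This does not affect differences of $w(D)u$.

\begin{lemma}\label{lemR}
There is a finite set $\mathcal E$ of pairs $(e,w)$, with $e$ primitive and $(e,\xi)w(\xi)$ in the span of $\vp$, such that for every $M\in\N$ and $\ep>0$,
$$
b_l\le C_\ep x_l+\ep c_l,\qquad x_l:=2^l\sum_{(e,w)\in\mathcal E}\ \sup_{0<h\le2^{-l}}\|\Delta_{he}^Mw(D)u\|_r.
$$
The constant $C_\ep$ does not depend on $u$ or $l$.
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if, for some fixed finite $\mathcal E$ and every $\ep>0$, it is at most $C_\ep x_l+\ep c_l$ for all $u$, $l$ and $0<h\le2^{-l}$.

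\emph{Step 1.} We claim that for each $w\in W_\nu(\zeta)$, $1\le\nu\le k$, there is a finite product $\Pi=\prod\Delta_{he}$, with $(e,\zeta)\ne0$ in every factor, such that $2^{l\nu}\|\Pi w(D)u\|_r$ is negligible.

This property passes to linear combinations: multiply the corresponding products, and use that differences are bounded in $L_r$. It holds for $\nu=1$ by the definition of $x_l$.

Suppose that it holds for $w_1=(e,\xi)w\in W_\nu(\zeta)$, and put $g=2^{l\nu}\Pi w_1(D)u$. By \eqref{wu}, the terms $g_i=2^{l\nu}\Pi w_1(D)u_i$ satisfy $\|g_i\|_r\lesssim2^{(l-i)\nu}b_i$. In view of \eqref{I}, Lemma~\ref{lemT} applies to $\Lambda=2^lI_{he}$ with $\lambda=a<\lambda'=s+\nu$. It gives
$$
2^{l(\nu+1)}\|\Delta_{he}\Pi w(D)u\|_r=\|\Lambda g\|_r\le C_\ep\|g\|_r+\ep c_l.
$$
Since $\|g\|_r$ is negligible, so is the left-hand side. This proves the claim.

By compactness of the sphere we obtain finitely many symbols $w_t$ and products $\Pi_t$ with two properties. The norms of $g^{(t)}=2^{lk}\Pi_tw_t(D)u$ are negligible. For each $\xi\ne0$ there is $t$ such that $w_t(\xi)\ne0$ and $(e,\xi)\ne0$ for every factor of $\Pi_t$.

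\emph{Step 2: setting} (I). Take $h=h_02^{-l}$ with a small fixed $h_0>0$. Then the functions
$$
\pi_t(\xi)=w_t(\xi)\prod\big(\exp(\ii h_0(e,\xi))-1\big),
$$
where the product runs over the factors of $\Pi_t$, have no common zero on the support of $\chi$. Hence $\chi=\sum_t\mu_t\pi_t$ with $\mu_t\in C_c^\infty$, and
$$
2^{l\beta}u_l=\sum_t\mu_t(2^{-l}D)g^{(t)}.
$$
Apply \eqref{mult} and Lemma~\ref{lemT} with $\lambda=da<\lambda'=s+k$. It follows that $b_l$ is negligible.

\emph{Step 3: setting} (II). Now the $w_t$ are nonzero constants. Regard $\Pi_t$ as the Laurent polynomial $\prod(z^e-1)$, where $z_j$ stands for translation by $he_j$.

If $z\in(\C\setminus\{0\})^d$ is a common zero of the $\Pi_t$, then each of them has a factor with $z^e=1$. No nonzero real vector is orthogonal to all these $e$. So they generate a subgroup of finite index in $\Z^d$, and $z_j^J=1$ for all $j$, with a fixed $J\in\N$. By the Nullstellensatz, some power $(z_j^J-1)^{M'}$ belongs to the ideal generated by the $\Pi_t$. Consequently,
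$$
\|\Delta_{Jhe_j}^{M'}u\|_r\lesssim\sum_t\|\Pi_tu\|_r.
$$
Thus $2^{lk}\widetilde\omega_{M'}(u,2^{-l})_r$ is negligible. By \eqref{jack}, so is $b_l$.
\end{proof}

\begin{proposition}\label{prop}
Let $r>p$ be sufficiently close to $p$, and put $\tau=1/p-1/r$ and $s_0=A-d\tau$. Use the decomposition {\rm(II)}, or the decomposition {\rm(I)} with $k>(d-1)A$. Then
$$
B:=\Big(\sum_l(2^{ls_0}b_l)^r\Big)^{1/r}\lesssim n^A\|\vp(D)u\|_p,\qquad u\in\cT_n.
$$
\end{proposition}

\begin{proof}
We may assume $n=2^N$. As $r\to p$, both $s_0$ and $a$ tend to $A$. So we can choose $s<s_0$ satisfying the conditions of the setting in question. Then $\sum_l(2^{ls_0}c_l)^r\lesssim B^r$. Lemma~\ref{lemR} with small $\ep$ gives
$$
B^r\lesssim\sum_{l\le N}(2^{ls_0}x_l)^r.
$$
Let $(e,w)\in\mathcal E$ and $g=w(D)u$. For $l\le N$ and $h\le2^{-l}$, estimate \eqref{I} and Nikol'skii's inequality on the line $\Gamma_z$ give
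$$
\|\Delta_{he}^Mg\|_{L_r(\Gamma_z)}\lesssim2^{-l}(n2^{-l})^{a}n^\tau\|\partial_eg\|_{L_p(\Gamma_z)}=2^{-l/r}H(z),
$$
where $H(z)=n^A\|\partial_eg\|_{L_p(\Gamma_z)}$. We have $\|H\|_p\lesssim n^A\|\vp(D)u\|_p$.

Apply Lemma~\ref{lemM} with $\rho=s_0+1$ and $M>\rho$, noting that $\rho+(d-1)\tau=1/r$. Together with \eqref{wu} for $\nu=1$, it yields $B\lesssim(n^A\|\vp(D)u\|_pB)^{1/2}$. Since $B$ is finite, the result follows.
\end{proof}

\section{Hardy--Littlewood--Nikol'skii inequalities}

Since $\eta$ is nondecreasing, it is enough to consider $n=2^N$ in Subsections~5.1--5.3.

\subsection{The upper bound in Theorem~\ref{th1}(A)}

Choose $r\le q$ as in Proposition~\ref{prop}. Then $\|\cdot\|_q^r$ is subadditive.

If the degree is infinite, Lemma~\ref{lemA} shows that $\vp$ is $k$-reducible for every $k$. Use (I) with $u=T$. We have
$$
\|\psi(D)u_l\|_q\lesssim2^{l(\alpha+d/r-d/q)}\|u_l\|_r=2^{l(\theta-\gamma-A)}\,2^{ls_0}b_l.
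$$
Hence $\eta(n)\lesssim n^A\max_{l\le N}2^{l(\theta-\gamma-A)}\asymp\sigma(n)$.

If the degree $k$ is finite, then $P$ is $k$-reducible. Use (II) for $P$ and $u=G(D)T$. Put $\mu=\psi/G$. Then $\vp(D)T=P(D)u$ and $\psi(D)T=\sum_l\mu(D)u_l$. The exponent in Lemma~\ref{lemK} is
\begin{equation}\label{y}
y=k-\gamma+d(1-1/q)=(\theta-\gamma)-(dA-k).
\end{equation}
Since $da-s_0=(d-1)A$, estimate \eqref{conv} and Lemma~\ref{lemK} give
$$
\|\mu(D)u_l\|_q\lesssim\big(2^{l(\theta-\gamma-A)}+2^{l(dA-k-A)}L_\mu(2^l)\big)\,2^{ls_0}b_l.
$$
For $l\le N$ the bracket is $O(n^{-A}\sigma(n))$. Proposition~\ref{prop} now gives $\eta(n)\lesssim\sigma(n)$.

\subsection{Lower bounds}

Each term of \eqref{sigma} comes from its own family of polynomials.

\smallskip
(1) For $T=\sum_\xi\chi(\xi/n)e^{\ii(\xi,x)}$, formula \eqref{K} gives $\eta(2n)\gtrsim n^{\theta-\gamma}$.

(2) Suppose that $\vp(\xi',0)=G_0(\xi')\mathbf a$ for $\xi'\in\R^\nu$, with a constant vector $\mathbf a$. Every symmetric system has this property with $\nu=1$. Put
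$$
T_n(x)=G_0^{-1}(D')\big(V_n(x')-V_n(x'+\pi e_1)\big),\qquad x'\in\T^\nu.
$$
With $\kappa=\nu A$, Poisson summation gives
\begin{equation}\label{test}
\|\vp(D)T_n\|_p\lesssim n^{-\kappa},\qquad \|T_{2n}-T_n\|_p\lesssim n^{-\beta-\kappa}.
\end{equation}
Also $\|\psi(D)(T_{2n}-T_n)\|_1\lesssim n^{-\gamma}$. So $\psi(D)T_n$ converges in $L_1$, and the limit has a nonzero coefficient at $e_1$. Thus $\|\psi(D)T_n\|_q\gtrsim1$ and $\eta(2n)\gtrsim n^{\nu A}$.

(3) Suppose that \eqref{GP} holds with $k\ge1$, and put $T_n=G^{-1}(D)V_n$. Then \eqref{test} holds with $\kappa=dA-k$, and $\psi(D)T_n=\mu(D)V_n$. If $y\le0$, Lemma~\ref{lemK} gives $\eta(2n)\gtrsim n^{dA-k}L_\mu(n)$. If $y>0$, this follows from (1) and \eqref{y}. For $q\ge1$ we always have $\|\mu(D)V_n\|_q\gtrsim1$, and so $\eta(2n)\gtrsim n^{dA-k}$.
\smallskip

This completes the proof of Theorem~\ref{th1}(A) and proves the lower bounds in Theorem~\ref{th2}.

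\subsection{The upper bound in Theorem~\ref{th2}}

Decreasing $\kappa$ if necessary, assume $\kappa\ne\theta-\gamma$. For $T\in\cT_n'$ put
$$
\Phi=|\xi|^{-\beta}\vp,\qquad f=|D|^\beta T,\qquad F=\Phi(D)f,\qquad f_j=\chi(2^{-j}D)f.
$$
We will show that
\begin{equation}\label{BQ}
B:=\max_j2^{j\kappa}\|f_j\|_p\lesssim Q:=n^\kappa\|F\|_p.
\end{equation}
This suffices: the $j$-th block of $\psi(D)T$ then has $L_q$-norm $O(2^{j(\theta-\gamma-\kappa)}Q)$, and we can sum over $j\le N$.

Let $\Lambda_j$ be the multiplier $\chi(2^{-j}\xi)\overline\Phi/|\Phi|^2$, acting from vectors to scalars. Then $f_j=\Lambda_jF$. By \eqref{mult}, $\Lambda_j$ has norm $O((1+2^{-j}m)^{dA})$ on $\cT_m$. This proves \eqref{BQ} for $k^*=0$.

Let $k^*\ge1$. After a change of variables, write $\xi=(\xi',\xi'')\in\R^\ell\times\R^{d-\ell}$ and $\Phi_0(\xi')=\Phi(\xi',0)$, where one of the following holds.
\begin{itemize}
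\item If $\vp$ is not symmetric, then $\ell=1$ and $\Phi_0(1)$, $\Phi_0(-1)$ are linearly independent.
\item If $\vp$ is symmetric, then $\ell=2$ and, by Lemma~\ref{lemA}, $\Phi_0$ is $k$-reducible for some $k\ge1$ with $\kappa>dA-k$.
\end{itemize}
Put $s_1=\kappa-(d-\ell)A>(\ell-1)A$. Fix $s<s_1$ close to $s_1$, a number $M_1>\max(s_1,dA)$, and an integer $M>\max(M_1+1,\kappa)$. Let $\lambda(i)=\min(2^{iM},2^{i(\ell-1)A})$.

\emph{Step 1.} Let $g$ be a polynomial on $\T^d$ and $g_l=\chi(2^{-l}D')g$. Suppose that $\Phi_0(D')g=\sum_tH_t$, where $H_t$ has degree at most $2^{i_t+1}$ in $x'$. Then
\begin{equation}\label{slice}
\|g_l\|_p^p\le C_\ep\sum_t(\lambda(i_t-l)\|H_t\|_p)^p+\ep\sum_{i\ge l}(2^{(i-l)s}\|g_i\|_p)^p.
\end{equation}
It is enough to prove this for fixed $x''$ and integrate.

For $\ell=2$, apply Lemma~\ref{lemR} in setting (I), with $r=p$ and differences of order $M+1$. Then use $\Delta_{he}^{M+1}=\Delta_{he}^MI_{he}\partial_e$ and \eqref{I}.

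For $\ell=1$, the parts $g^\pm$ of $g$ with positive and negative spectrum are linear combinations of the components of $\Phi_0(D')g$. By \eqref{Hp}, $\|g_l\|_p\lesssim\sum_\pm\|\Delta_{2^{-l}}^Mg^\pm\|_p$, and we again use \eqref{I}.

\emph{Step 2.} Fix $1\le j\le N+1$. Put $H=v(2^{-j}D'')F$ and, for $i>j$,
$$
\widetilde f_i=\chi(2^{-i}D')v(2^{-j}D'')f,\qquad z_i=2^{j\kappa}\|\widetilde f_i\|_p.
$$
By \eqref{mult}, we have $z_i\lesssim B$ and
$$
\|H\|_p\lesssim(n2^{-j})^{(d-\ell)A}\|F\|_p,\qquad
\|(\Phi_0(D')-\Phi(D))\widetilde f_i\|_p\lesssim2^{j-i}\|\widetilde f_i\|_p.
$$
The last bound holds because $\Phi(\xi',0)-\Phi(\xi',2^{j-i}\xi'')$ is $O(2^{j-i})$, with all its derivatives, for $|\xi'|\asymp1$ and $|\xi''|\lesssim1$.

Take $g=\sum_{i>j}\widetilde f_i$. Then $g_l=\widetilde f_l$ for $l\ge j+2$, and
$$
\Phi_0(D')g=H-\sum_{i\le j}\Phi(D)f_i+\sum_{i>j}(\Phi_0(D')-\Phi(D))\widetilde f_i.
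$$
Put $y_l=2^{-(l-j)s_1}Q+2^{-(l-j)M_1}B$ and $Z=\max_{l>j}z_l/y_l$. For $j+2\le l\le N$, estimate \eqref{slice} gives
\begin{align*}
z_l^p&\le C_\ep y_l^p+C_\ep\sum_{i>j}(\lambda(i-l)2^{j-i}z_i)^p+\ep\sum_{i\ge l}(2^{(i-l)s}z_i)^p\\
&\le y_l^p\big(C_\ep+C_\ep2^{(j-l)p}Z^p+C\ep Z^p\big).
\end{align*}
Here we used that $y_i\le2^{-(i-l)s_1}y_l$ for $i\ge l$ and $y_i\le2^{(l-i)M_1}y_l$ for $i<l$.

Choose $\ep$ small. Then the last bracket is at most $C+Z^p/2$ once $l-j$ exceeds a fixed number. For the other $l\le N$ we have $z_l\lesssim B\lesssim y_l$, and $z_l=0$ for $l>N$. Hence $Z\lesssim1$.

\emph{Step 3.} For $J\in\N$, the polynomial $H-\sum_{i>j+J}\Phi(D)\widetilde f_i$ lies in $\cT_{2^{j+J+1}}$, and $\Lambda_{j-1}$ maps it to $f_{j-1}$. Therefore
$$
2^{j\kappa}\|f_{j-1}\|_p\lesssim2^{JdA}\big(Q+2^{-JM_1}B\big).
$$
Take the maximum over $j$ and choose $J$ large. Since $M_1>dA$, this proves \eqref{BQ}.

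\subsection{Proof of Theorem~\ref{th3}}

Apply the maximal inequality on cubes of side $2\pi/m$. For $U\in\cT_n$, $g\in L_p(\T^d)$ and any integer $m\ge n$, this gives
\begin{equation}\label{prod}
\|U\,g(m\,\cdot)\|_p\le C\|U\|_p\|g\|_p.
\end{equation}
Below, $R$ is a large integer, and $C,C_0$ do not depend on it.

We construct a system $\Phi$ of order $0$ and a map $f\mapsto f^+$ on $\cT_n'$ that preserves the coefficient at $e_1$. We iterate this map, starting from $e^{\ii x_1}$. For $\vp=|\xi|^\beta\Phi$ and $T=|D|^{-\beta}f$, all iterates satisfy $\|\psi(D)T\|_q\gtrsim1$, because $q\ge1$.

\smallskip
(i) Let $\nu=[d/2]$ and $E_j=\{(y,jy,0):y\in\R^\nu\}$ for $1\le j\le d$; the last coordinate is absent if $d$ is even. The sets $E_j\setminus\{0\}$ have disjoint closed symmetric conic neighbourhoods $Z_j$ in $\R^d\setminus\{0\}$. A partition of unity gives an even system $\Psi$ of order $0$, with $d$ components, that equals $e_j$ on $Z_j$.

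Restrictions of forms of even order are dense among even functions in $C^J(\mathbb S^{d-1})$. Multiplying by powers of $|\xi|^2$, we can raise the order. Moreover, generic $d$-tuples of forms of a given order have no common zero in $\C^d\setminus\{0\}$. Hence $\Psi$ can be approximated as closely as we wish by $\Phi=|\xi|^{-k}P$, where $P$ is such a tuple of arbitrarily large even order $k$. It has positive degree on every plane, since a nonconstant binary form has a complex zero.

Put $g_j(x)=V_R(x'+jx'')$, where $x',x''\in\T^\nu$ are the first two blocks of variables. This polynomial has mean $1$ and spectrum in $E_j$, and $\|g_j\|_p\le CR^{-\nu A}$. For $f\in\cT_n'$ and $F=\Phi(D)f$, let
$$
f^+(x)=f(x)+\sum_{j=1}^dF_j(x)\big(g_j(C_0nx)-1\big).
$$
For a large integer $C_0$, the $j$-th summand has spectrum in $Z_j\cap\{2n\le|\xi|_\infty\le CRn\}$. Therefore
$$
\Phi(D)f^+=\big(F_j\,g_j(C_0n\,\cdot)\big)_{j=1}^d+(\Phi-\Psi)(D)(f^+-f).
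$$
Choose $\Phi$ close enough to $\Psi$, depending on $R$. Then \eqref{prod} and \eqref{mult} give $\|\Phi(D)f^+\|_p\le CR^{-\nu A}\|F\|_p$. After $m$ iterations, $\eta((CR)^m)\gtrsim(R^{\nu A}/C)^m$. Taking $R$ large proves (i).

\smallskip
(ii) Let $Z$ be the union of the lines through the origin and the points $\xi+y$, where $\xi\in\Z^d$, $0<|\xi|_\infty\le2R$, and $|y|_\infty\le1/(C_0R)$. The cone associated with $\xi$ has aperture $O(1/(C_0R|\xi|))$. The angle between the lines of two nonparallel integer vectors $\xi,\xi'$ is at least $1/(|\xi||\xi'|)$. So for a large integer $C_0$ these narrow cones meet only at the origin unless their axes coincide. By connectedness, $Z$ contains no plane.

Let $\varrho$ be an even symbol of order $0$ that vanishes exactly on $Z$, and put
$$
\Phi=\big(1,\ (\varrho(\xi)\xi_i\xi_j/|\xi|^2)_{i,j}\big).
$$
This system has positive degree on every plane. Its degree is infinite, because $\varrho$ vanishes on an open set but not identically.

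If $f\in\cT_n'$ has spectrum in $Z$, then $\Phi(D)f=(f,0)$, and $f^+(x)=f(x)V_R(C_0Rnx)$ also has spectrum in $Z$. By \eqref{prod}, $\|f^+\|_p\le CR^{-dA}\|f\|_p$. Hence $\eta((CR^2)^m)\gtrsim(R^{dA}/C)^m$, which proves (ii). \qed

\section{Sharp Ulyanov inequalities for realizations}

\begin{proof}[Proof of \eqref{main} in Theorems~\ref{th1} and~\ref{th2}]
Let $n=[1/\delta]$ and $T\in\cT_n$. Then
$$
\cR_\psi(f,\delta)_q\le\|f-T\|_q+\delta^{-\gamma}\eta(n)\,\delta^\beta\|\vp(D)T\|_p.
$$
Apply \eqref{ul}, and use
$$
E_{[1/t]}(f)_p\le\cR_\vp(f,t)_p,\qquad \delta^{\gamma-\theta}+\eta(n)\lesssim\sigma(1/\delta).
$$
Taking the infimum over $T$ gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}{\rm(C)}]
By assumption, $\sigma$ is equivalent to the second or the third term of \eqref{sigma}, and $t^{\theta-\gamma}=o(\sigma(t))$. Take the corresponding family $T_n$, $n=2^N$, from (2) or (3) in Subsection~5.2. It satisfies \eqref{test} with $\kappa\ge\theta-\gamma$, and $\|\psi(D)T_n\|_q\gtrsim n^{-\kappa}\sigma(n)$.

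Since $\beta+\kappa>\theta$, Nikol'skii's inequality shows that $T_n$ converges in $L_q$ to a function $f_0$. Moreover,
$$
\|f_0-T_n\|_q\lesssim n^{\theta-\beta-\kappa}=o\big(n^{-\alpha-\kappa}\sigma(n)\big),\qquad \cR_\vp(f_0,t)_p\lesssim t^{\beta+\kappa}.
$$
So the right-hand side of \eqref{main} is $O(\delta^{\alpha+\kappa}\sigma(1/\delta))$.

Let $n\asymp1/\delta$ and $S\in\cT_{[1/\delta]}$. Applying \eqref{bern} to $T_n-S$, we get
$$
\delta^\alpha\|\psi(D)T_n\|_q\lesssim\delta^\alpha\|\psi(D)S\|_q+\|f_0-S\|_q+\|f_0-T_n\|_q.
$$
Hence $\cR_\psi(f_0,\delta)_q\gtrsim\delta^{\alpha+\kappa}\sigma(1/\delta)$ for small $\delta$. In particular, $f_0$ is not constant.
\end{proof}

\section{Sharp Ulyanov inequalities for moduli of smoothness}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the Nikol'skii--Stechkin equivalence \cite[Theorem~3.1]{KT}. For any exponent $t\in(0,\infty]$ and any order $b>0$,
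\begin{equation}\label{NS}
\|\Delta_h^bU\|_t\asymp\|(\partial/\partial h)^bU\|_t,\qquad U\in\cT_m,\quad 0<|h|<\pi/m,
\end{equation}
where $(\partial/\partial h)^b$ is the multiplier $(\ii(h,\xi))^b$. Since $\Delta_h^\alpha$ is bounded in $L_q$, this gives $\omega_\alpha(U,\delta)_q\lesssim(m\delta)^\alpha\|U\|_q$.

For a large integer $M$ the operator $\Delta_h^{M-\beta}$ is bounded in $L_p$. So \eqref{jack} gives $E_{[1/t]}(f)_p\lesssim\widetilde\omega_\beta(f,t)_p$. Let $n=[1/\delta]$ and let $T\in\cT_n$ be a best approximant of $f$ in $L_p$. By \eqref{NS},
$$
X:=\sum_{j,\pm}\|(\pm\partial_j)^\beta T\|_p\lesssim\delta^{-\beta}\widetilde\omega_\beta(f,\delta)_p.
$$
Take $r$ close to $p$ and decompose $u=T$ by best approximants, as in setting (II). Put $\kappa=A$ if $\beta\in\N$, and $\kappa=0$ otherwise. We claim that
\begin{equation}\label{last}
B:=\Big(\sum_l\big(2^{l(\beta+\kappa-d\tau)}\|u_l\|_r\big)^r\Big)^{1/r}\lesssim n^\kappa X.
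\end{equation}
For $\beta\in\N$ this is Proposition~\ref{prop} for the system $(\xi_1^\beta,\dots,\xi_d^\beta)$.

Let $\beta\notin\N$. Let $g^\pm$ be the parts of $|D_j|^\beta T$ with $\pm\xi_j>0$. Then
$$
(\pm\partial_j)^\beta T=e^{\pm\ii\pi\beta/2}g^++e^{\mp\ii\pi\beta/2}g^-.
$$
Since $\sin\pi\beta\ne0$, we get $\|g^\pm\|_p\lesssim X$. On the lines $\Gamma_z$ of direction $e_j$, put $H(z)=\sum_\pm\|g^\pm\|_{L_p(\Gamma_z)}$. By \eqref{Hp} and Nikol'skii's inequality,
$$
\|\chi(2^{-i}D_j)T\|_{L_r(\Gamma_z)}\lesssim2^{-i(\beta-\tau)}H(z).
$$
For $M>\beta$ and $0<h\le2^{-l}$, estimate \eqref{I} then gives $\|\Delta_{he_j}^MT\|_{L_r(\Gamma_z)}\lesssim2^{-l(\beta-\tau)}H(z)$. Now \eqref{jack} and Lemma~\ref{lemM} with $\rho=\beta-d\tau$ yield $B\lesssim(XB)^{1/2}$. This proves \eqref{last}.

Since $\omega_\alpha(u_l,\delta)_q\lesssim\delta^\alpha2^{l(\alpha+d/r-d/q)}\|u_l\|_r$, we obtain from \eqref{last}
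$$
\omega_\alpha(T,\delta)_q\lesssim\delta^\alpha(n^{\theta-\gamma}+n^\kappa)X.
$$
Together with \eqref{ul}, this proves the inequality.

It remains to prove sharpness. If $\beta\notin\N$ and $\gamma>\theta$, both sides have order $\delta^\alpha$ for $f_0=\cos x_1$.

If $\beta\in\N$ and $A>\theta-\gamma$, take the family (2) of Subsection~5.2 with $\nu=1$ and $G_0=\xi_1^\beta$, and let $f_0$ be its limit. By \eqref{test} and \eqref{NS}, $\omega_\beta(f_0,t)_p\lesssim t^{\beta+A}$. So the right-hand side is $O(\delta^\alpha)$. For $n=2^N\le1/\delta<2n$,
$$
\delta^\alpha\lesssim\delta^\alpha\|\partial_1^\alpha T_n\|_q\lesssim\omega_\alpha(T_n,\delta)_q\lesssim\omega_\alpha(f_0,\delta)_q+\|f_0-T_n\|_q,
$$
and the last term is $O(n^{\theta-\beta-A})=o(\delta^\alpha)$.
\end{proof}

\end{document}
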